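\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{RAMANUJAN'S UNCLOSED ASYMPTOTIC EXPANSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In his last letter to Hardy, Ramanujan asserted without proof that the asymptotic expansions of $\sum q^{n(n+1)/2}/(q;q)_n^2$ are ``unclosed,'' i.e., that the series in the exponent does not terminate. This is proved at every root of unity of order prime to $10$, and at $q=1$ every coefficient is shown to be nonzero. More generally, a multiparameter series and its $q$-difference equations are used to treat Eulerian multisums of any rank with one dominant real saddle point. Beyond the linear term, the coefficients with index of a given parity either all vanish, or vanish for only $O(\log^*X)$ indices up to $X$.
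\end{abstract}

\keywords{Ramanujan's last letter; Eulerian series; Nahm sums; $q$-difference equations; Kummer congruences.}
\subjclass[2020]{33D15, 11P82, 11S80, 39A13, 41A60}

\maketitle

\section{Introduction}
For $|q|<1$ we write
\[ (a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j),\qquad (a;q)_\infty:=\prod_{j=0}^{\infty}(1-aq^j), \]
and $\Li_k(z):=\sum_{n\geq1}z^n/n^k$, continued to $\CC\setminus[1,\infty)$. An error which is smaller than every power of $t$ as $t\to0^+$ is denoted $O(t^\infty)$.

In his letter to Hardy of January 12, 1920~\cite{BR}, Ramanujan led up to the mock theta functions with the pair of formulas
\begin{equation}\label{RA}
\sum_{n=0}^\infty\frac{q^{n^2}}{(q;q)_n^2}=\sqrt{\frac{t}{2\pi}}\,
\exp\Big(\frac{\pi^2}{6t}-\frac{t}{24}+O(t^\infty)\Big)
\end{equation}
and
\begin{equation}\label{RB}
\sum_{n=0}^\infty\frac{q^{n^2}}{(q;q)_n}=\sqrt{\frac{2}{5-\sqrt5}}\,
\exp\Big(\frac{\pi^2}{15t}-\frac{t}{60}+O(t^\infty)\Big),
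\end{equation}
where $q=e^{-t}$. He contrasted them with
\begin{equation}\label{RC}
F(q):=\sum_{n=0}^\infty\frac{q^{n(n+1)/2}}{(q;q)_n^2}\sim
\sqrt{\frac{t}{2\pi\sqrt5}}\,\exp\Big(\frac{\pi^2}{5t}+a_1t+a_2t^2+\cdots\Big),
\end{equation}
in which $a_1=1/(8\sqrt5)$, and offered $F$ as an example of a function behaving ``in an unclosed form at the singularities.''

\begin{definition}
Suppose that $\zeta$ is a root of unity and that, to all orders in $t$,
\begin{equation}\label{form}
E(\zeta e^{-t})\sim K t^{\kappa}\exp\Big(\frac{a_{-1}}{t}+\sum_{k\geq1}a_kt^k\Big),\qquad K\neq0.
\end{equation}
The expansion is \emph{closed} if only finitely many $a_k$ are nonzero, and \emph{unclosed} otherwise.
\end{definition}

G.~N.~Watson discussed Ramanujan's example in his address on the letter~\cite{W}; see also the survey of Gordon and McIntosh~\cite{GM}. Complete expansions for series of this kind were derived by McIntosh~\cite{M1} and Zagier~\cite{Z}, for multisums by Vlasenko and Zwegers~\cite{VZ}, and at other roots of unity by Garoufalidis and Zagier~\cite{GZ}. These methods produce any given $a_k$, and one nonzero $a_k$ with $k\geq2$ is the standard certificate that a series is not modular. But Ramanujan's assertion concerns infinitely many coefficients, and I know of no earlier proof of it. We shall prove it in the following form.

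\begin{theorem}[Ramanujan's assertion]\label{Ram}
\begin{enumerate}
\item[(i)] Every coefficient $a_k$ in~\eqref{RC} is nonzero. In fact $a_2=1/50$, $a_3=23\sqrt5/6000$, and for $k\geq2$ the number $k!\,a_k$ is a $3$-integral element of $\QQ(\sqrt5)$ with
\[ k!\,a_k\equiv\begin{cases}1&\text{if $k$ is even},\\-\sqrt5&\text{if $k$ is odd}\end{cases}\pmod 3. \]
\item[(ii)] At every root of unity of order prime to $10$, the function $F$ has an expansion~\eqref{form}, and this expansion is unclosed.
\end{enumerate}
\end{theorem}

One may ask how far this behavior is typical, and whether an exponent can stop anywhere other than at the linear term. By an \emph{Eulerian series} we shall mean
\begin{equation}\label{E}
E(q)=\sum_{n\in\ZZ_{\geq0}^r}x_1^{n_1}\cdots x_r^{n_r}\,q^{\frac12n^TAn+B\cdot n}
\prod_{j}(\nu_jq^{\alpha_j};q^{\delta_j})_{\ell_j(n)+c_j}^{\,\epsilon_j}.
\end{equation}
Here $x_i>0$, the matrix $A$ is symmetric, and $\frac12n^TAn+B\cdot n$ takes integer values. The product is finite, $\nu_j,\epsilon_j\in\{\pm1\}$, the numbers $\alpha_j,\delta_j\geq1$ and $c_j\geq0$ are integers, and the $\ell_j$ are nonzero linear forms with nonnegative integer coefficients. Rational exponents are accommodated by replacing $q$ with a power of $q$.

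\begin{definition}
Let $\zeta$ have order $m$ prime to $2\prod_j\delta_j$, and put
\[ V(w):=\sum_iw_i\log x_i-\tfrac12w^TAw+\sum_j\frac{\epsilon_j}{m^2\delta_j}\Li_2\big(\nu_je^{-m\delta_j\ell_j(w)}\big),
\qquad w\in\mathbb R_{\geq0}^r. \]
We call $E$ \emph{regular at $\zeta$} if the following hold.
\begin{itemize}
\item[(R1)] $V$ has a unique maximum point $w_0$, which is interior and has negative definite Hessian, and $\limsup_{|w|\to\infty}V(w)/|w|<0$.
\item[(R2)] The quotient of $E(\zeta e^{-t})$ by its largest term is not $O(t^\infty)$.
\end{itemize}
\end{definition}

Condition (R2) is automatic at $\zeta=1$, where all terms are positive. Condition (R1) holds by concavity for $F$, and for every Nahm sum
$\sum q^{\frac12n^TAn+B\cdot n}/\prod_i(q^{\delta_i};q^{\delta_i})_{n_i}$ with $A$ positive definite. Let $\log^*X$ be the number of times the logarithm must be applied to bring $X$ below $1$.

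\begin{theorem}[The closed--unclosed alternative]\label{Main}
An Eulerian series which is regular at $\zeta$ has an expansion~\eqref{form}. For each of the two parities, either $a_k=0$ for all $k\geq2$ of that parity, or $a_k=0$ for only $O(\log^*X)$ indices $k\leq X$ of that parity. In particular, the expansion is closed if and only if $a_k=0$ for all $k\geq2$.
\end{theorem}

Thus a single nonzero coefficient beyond $a_1$ proves that an expansion is unclosed. For instance, if $b$ is rational, then
\begin{equation}\label{RRb}
\sum_{n=0}^\infty\frac{q^{n^2+bn}}{(q;q)_n}
\end{equation}
has a closed expansion at $q=1$ only in the Rogers--Ramanujan cases $b=0$ and $b=1$.

The proofs are $p$-adic. The closest earlier work is that of Garoufalidis, Scholze, Wheeler and Zagier~\cite{GSWZ}, who proved congruences of Dwork type for the formal series attached to Nahm's equations with an integer matrix. The device of inserting parameters and obtaining such congruences from the expansion at the origin is theirs, and rests on a factorization theorem of Kontsevich and Soibelman~\cite{KS}. We need a version with rational data and several bases, and give a complete proof of it. The idea of passing $p$-adically from one root of unity to another comes from Habiro~\cite{H} and~\cite{GSWZ}. What is new here is the nonvanishing in Theorems~\ref{Ram} and~\ref{Main}.

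The standard tools are collected in \S\ref{Background}. The multiparameter series and its $q$-difference equations occupy \S\ref{Multi}, and Theorem~\ref{Main} is deduced in \S\ref{Eulerian}. Ramanujan's example is treated in \S\ref{Example}, and some remaining questions are listed in \S\ref{Conclusion}.

\section{Background}\label{Background}
In \S\S\ref{Background}--\ref{Eulerian} we put $q=e^{-t}$ and $h=\sqrt t$, and identify formal power series in $t$ with formal power series in $1-q$.

\begin{definition}
For rational $b$ and $d\neq0$, let
\[ \frac{e^{-bt}}{1-e^{-dt}}=\sum_{k\geq-1}\beta_k(b,d)t^k,\qquad
\lambda(z;b,d):=\sum_{k\geq-1}\beta_k(b,d)\Li_{1-k}(z)\,t^k. \]
\end{definition}
Then $\beta_{-1}=1/d$, $\beta_0=\frac12-b/d$, and
\begin{equation}\label{flip}
-\lambda(z;b,d)=\lambda(z;b-d,-d).
\end{equation}
As power series in $z$, Euler's identity gives
\begin{equation}\label{euler}
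\exp\lambda(z;b,d)=\exp\sum_{n\geq1}\frac{z^nq^{bn}}{n(1-q^{dn})}=\sum_{n\geq0}\frac{z^nq^{bn}}{(q^d;q^d)_n}.
\end{equation}
The next result is a classical consequence of Euler--Maclaurin summation; see~\cite{M2,Z,GZ}. We write $\zeta_{\mathrm R}$ for the Riemann zeta function.

\begin{theorem}[Asymptotics of infinite products]
Let $d>0$. Uniformly for $z$ in compact subsets of $\CC\setminus[1,\infty)$,
\begin{equation}\label{prod1}
-\log(zq^b;q^d)_\infty\sim\lambda(z;b,d).
\end{equation}
If also $b>0$, then
\begin{equation}\label{prod2}
-\log(q^b;q^d)_\infty\sim\frac{\pi^2}{6dt}-\beta_0(b,d)\log t+\mathrm{const}+\sum_{k\geq1}\beta_k(b,d)\zeta_{\mathrm R}(1-k)t^k.
\end{equation}
\end{theorem}

\begin{definition}
For a symmetric matrix $C$, the \emph{Gaussian mean} of a polynomial $\Phi(v)$ is
$\langle\Phi\rangle_C:=\exp\big(\frac12\sum C_{ij}\partial_{v_i}\partial_{v_j}\big)\Phi\big|_{v=0}$.
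It is applied to formal series coefficient by coefficient.
\end{definition}
As formal power series in a vector $\gamma$ and a symmetric matrix $\Gamma$,
\begin{gather}
\langle\Phi(v)\rangle_C=e^{-\frac12\gamma^TC\gamma}\,\big\langle e^{\gamma\cdot v}\,\Phi(v-C\gamma)\big\rangle_C,\label{shift}\\
\big\langle e^{\frac12v^T\Gamma v}\,\Phi(v)\big\rangle_C=\det(1-C\Gamma)^{-1/2}\,\langle\Phi(v)\rangle_{(1-C\Gamma)^{-1}C}.\label{tilt}
\end{gather}
For positive definite $C$ these follow by completing the square. They then hold for all $C$, because the coefficients are polynomials in $C$.

Finally, let $p$ be an odd prime and $\mathcal O$ the ring of integers of a finite extension of $\QQ_p$. We shall use Weierstrass division and preparation in $\mathcal O[[1-q]]$, and the fact that each $g\in\mathcal O[[1-q]]$ equals $\int_{\ZZ_p}q^X\,d\mu(X)$ for an $\mathcal O$-valued measure $\mu$~\cite[Chapters 7 and 12]{Wa}. Thus
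\begin{equation}\label{moments}
M_k:=(-\partial_t)^{k-1}g\big|_{t=0}=\int_{\ZZ_p}X^{k-1}d\mu(X),
\end{equation}
and Fermat's theorem gives the Kummer congruence
\begin{equation}\label{kummer}
M_k\equiv M_{k+p-1}\pmod p\qquad(k\geq2).
\end{equation}

\section{A Multiparameter Series and Its $q$-Difference Equations}\label{Multi}
\subsection{Definitions}
Fix a symmetric rational $J\times J$ matrix $C$ and nonzero rational numbers $d_1,\dots,d_J$. For indeterminates $z=(z_1,\dots,z_J)$ put
\[ \Gamma:=\operatorname{diag}\Big(\frac{z_j}{d_j(1-z_j)}\Big),\qquad G:=(1-C\Gamma)^{-1}C,\qquad
\Delta:=\det(1-C\Gamma)\prod_j(1-z_j)^2. \]
Note that $\Delta$ is a polynomial with $\Delta(0)=1$. Taylor's theorem gives
\begin{equation}\label{taylor}
\lambda(ze^{-hv};b,d)=\frac{\Li_2(z)}{dh^2}-\frac{v\Li_1(z)}{dh}+\frac{v^2z}{2d(1-z)}+\beta_0(b,d)\Li_1(z)+\lambda^+(z,v;b,d),
\end{equation}
where $\lambda^+\in h\,\QQ[v,(1-z)^{-1}][[h]]$ is unchanged by $(h,v)\mapsto(-h,-v)$.

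\begin{definition}
For $b\in\QQ^J$, let
\begin{gather*}
I_b(z;t):=\Big\langle\exp\sum_j\lambda^+(z_j,v_j;b_j,d_j)\Big\rangle_G\ \in\ 1+t\,\QQ[z,\Delta^{-1}][[t]],\\
Z_b(y;q):=\sum_{n\in\ZZ_{\geq0}^J}\frac{y_1^{n_1}\cdots y_J^{n_J}\,q^{b\cdot n-\frac12n^TCn}}{\prod_j(q^{d_j};q^{d_j})_{n_j}}\ \in\ \QQ((t))[[y]].
\end{gather*}
\end{definition}
The series $I_b$ is what Laplace's method produces, while $Z_b$ satisfies simple $q$-difference equations. They are related as follows.

\begin{proposition}\label{link}
If $y_i=z_i\prod_j(1-z_j)^{C_{ij}/d_j}$, then in $\QQ((t))[[z]]$
\begin{equation}\label{ZI}
Z_b(y;q)=e^{S(z)/t}\det(1-C\Gamma)^{-1/2}\prod_j(1-z_j)^{b_j/d_j-1/2}\;I_b(z;t),
\end{equation}
where $S\in\QQ[[z]]$ does not depend on $b$.
\end{proposition}
\begin{proof}
By~\eqref{euler} and $\langle e^{-hn\cdot v}\rangle_C=q^{-\frac12n^TCn}$,
\[ Z_b=\Big\langle\exp\sum_j\lambda(y_je^{-hv_j};b_j,d_j)\Big\rangle_C. \]
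Apply~\eqref{shift} with $\gamma_j=\Li_1(z_j)/(d_jh)$. This replaces $y_j$ by $z_j$, and the factor $e^{\gamma\cdot v}$ cancels the second term of~\eqref{taylor}. Then absorb the third term of~\eqref{taylor} by~\eqref{tilt}. Both steps are legitimate in $\QQ[v]((h))[[z]]$, since $\gamma$ and $\Gamma$ vanish at $z=0$. The result is~\eqref{ZI} with $S=\sum_j\Li_2(z_j)/d_j-\frac t2\gamma^TC\gamma$.
\end{proof}

\subsection{$q$-Difference Equations}
Choose an even integer $N$ such that all $C_{ij}$, $b_j$ and $d_j^{\pm1}$ lie in $\ZZ[1/N]$. Fix a prime $p\nmid N$, and write $\Omega=\ZZ_p[[1-q]]$ and $Z=Z_b$. Since $q^a\in\Omega$ for $a\in\ZZ_p$, the coefficients of $Z$ lie in the fraction field of $\Omega$.

For $e\in\ZZ_p^J$, let $\sigma^e$ be the substitution $y_j\mapsto q^{e_j}y_j$. With $\mathbf 1_j$ the $j$th unit vector, define the operators
\[ X_j:=\sigma^{d_j\mathbf 1_j},\qquad Y_j:=q^{b_j-C_{jj}/2}\,y_j\,\sigma^{-C\mathbf 1_j}. \]
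Then $X_jY_j=q^{d_j}Y_jX_j$, and comparison of coefficients shows that
\begin{equation}\label{qdiff}
Z=(X_j+Y_j)Z\qquad(1\leq j\leq J).
\end{equation}

\begin{lemma}\label{ratio}
For every $e\in\ZZ_p^J$, the quotient $U_e:=\sigma^eZ/Z$ lies in $\Omega[[y]]$ and has constant term $1$.
\end{lemma}
\begin{proof}
The constant term is clearly $1$. Suppose that for all $e$ the coefficients of $U_e$ of total degree less than $k$ lie in $\Omega$. By~\eqref{qdiff},
\[ U_{d_j\mathbf 1_j}=1-q^{b_j-C_{jj}/2}\,y_j\,U_{-C\mathbf 1_j}, \]
so this series is integral through degree $k$. Since $U_{e+e'}=U_e\,\sigma^eU_{e'}$, the same is true of $U_e$ for all $e\in\sum_j\ZZ_{\geq0}\,d_j\mathbf 1_j$. This set is dense in $\ZZ_p^J$, and for each $i\in\ZZ$ the coefficient of $y^n(1-q)^i$ in $U_e$ is a polynomial in $e$. Hence every $U_e$ is integral through degree $k$.
\end{proof}

Write $\log Z=\sum_{n\neq0}L_n(q)y^n$. The coefficient of $y^n$ in $\log U_e$ is $(q^{e\cdot n}-1)L_n$, which therefore lies in $\Omega\otimes\QQ$. If $p^v$ is the largest power of $p$ dividing all entries of $n$, we can choose $e$ with $e\cdot n=p^v$. So $L_n$ is meromorphic in the disc $|q-1|_p<1$, with at most simple poles, at the $p^v$th roots of unity. For a root of unity $\eta$ whose order $P\geq1$ is a power of $p$, put
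\[ S_\eta(y):=\sum_n\big[(1-q^P)L_n(q)\big]_{q=\eta}\,y^n. \]

\begin{lemma}\label{residue}
$S_\eta(y)=P^{-1}S_1(y_1^P,\dots,y_J^P)$.
\end{lemma}
\begin{proof}
Let $\vartheta_i=y_i\,\partial/\partial y_i$. As $(q^{Pe\cdot n}-1)/(1-q^P)$ takes the value $-e\cdot n$ at $\eta$,
\[ U_{Pe}\big|_{q=\eta}=\exp\Big(-\sum_ie_i\vartheta_iS_\eta\Big). \]
By~\eqref{qdiff} and the $q$-binomial theorem,
\[ 1=\sum_{k=0}^P\genfrac{[}{]}{0pt}{}{P}{k}_{q^{d_j}}\frac{Y_j^kX_j^{P-k}Z}{Z}. \]
All the quotients lie in $\Omega[[y]]$ by Lemma~\ref{ratio}, so we may set $q=\eta$. Since $\eta^{d_j}$ has order $P$, only the terms $k=0$ and $k=P$ survive. Moreover $Y_j^P=q^{Pb_j-P^2C_{jj}/2}y_j^P\sigma^{-PC\mathbf 1_j}$, and the power of $q$ here equals $1$ at $\eta$. Therefore
\[ 1=\exp(-d_j\vartheta_jS_\eta)+y_j^P\exp\Big(\sum_iC_{ij}\vartheta_iS_\eta\Big)\qquad(1\leq j\leq J). \]
These equations determine a series without constant term, one degree at a time. Their case $P=1$ shows that $P^{-1}S_1(y_1^P,\dots,y_J^P)$ is a solution.
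\end{proof}

\subsection{Integrality}
Let $T$ be the substitution $t\mapsto2t$, that is, $q\mapsto q^2$.

\begin{lemma}\label{dwork}
$\partial_t(1-2T)L_n\in\Omega$ for every $n\neq0$.
\end{lemma}
\begin{proof}
Put $D_n:=L_n(q)-p^{-1}L_{n/p}(q^p)$, where the second term is omitted unless $p$ divides all entries of $n$. The substitution $\psi:(y,q)\mapsto(y^p,q^p)$ reduces modulo $p$ to the $p$th power map of $\Omega[[y]]$. Hence $U_e^p/\psi U_e\equiv1\pmod p$, and
\[ \log U_e-p^{-1}\psi\log U_e\in\Omega[[y]]. \]
The coefficient of $y^n$ here is $(q^{e\cdot n}-1)D_n$. With $p^v$ as above, we conclude that $(q^{p^v}-1)D_n\in\Omega$.

Let $\eta$ have order $P$, where $p\leq P\leq p^v$. By Lemma~\ref{residue}, both $(1-q^P)L_n(q)$ and $p^{-1}(1-q^P)L_{n/p}(q^p)$ take at $\eta$ the value $P^{-1}[y^{n/P}]S_1$. So $D_n$ has no pole at $\eta$. Weierstrass division by $(q^{p^v}-1)/(q-1)$ now gives $(1-q)D_n\in\Omega$. Since
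\[ (1-2T)\frac1{1-q}=-\frac1{1+q}\in\Omega, \]
it follows that $(1-2T)D_n\in\Omega$. Finally,
\[ L_n(q)=\sum_{i=0}^vp^{-i}D_{n/p^i}(q^{p^i}), \]
and on differentiating in $t$ the chain rule removes the factors $p^{-i}$.
\end{proof}

\begin{theorem}\label{integral}
Let $R=\ZZ[1/N][z,\Delta^{-1}]$ and $b,b'\in\ZZ[1/N]^J$. Then
\[ I_{b'}/I_b\in R[[1-q]]\qquad\text{and}\qquad\partial_t(1-2T)\log I_b\in R[[1-q]]. \]
\end{theorem}
\begin{proof}
Let $p\nmid N$. The series $y_i$ of Proposition~\ref{link} lie in $\ZZ_p[[z]]$ and have no constant term. By~\eqref{ZI},
\[ \frac{I_{b'}}{I_b}=U_{b'-b}\prod_j(1-z_j)^{(b_j-b_j')/d_j}. \]
Also $\partial_t(1-2T)\log I_b=\partial_t(1-2T)\log Z_b$, because this operator annihilates $1/t$ and constants. By Lemmas~\ref{ratio} and~\ref{dwork}, the coefficient of $(1-q)^i$ in either series lies in $\ZZ_p[[z]]$.

This coefficient is also of the form $\Phi(z)/\Delta^k$ with $\Phi\in\QQ[z]$. Multiplying by $\Delta^k\in\ZZ[1/N][z]$ shows that $\Phi$ has $p$-integral coefficients. As this holds for all $p\nmid N$, we have $\Phi\in\ZZ[1/N][z]$.
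\end{proof}

\section{Expansions of Eulerian Series}\label{Eulerian}
\subsection{Laplace's Method}
The following is the usual saddle point expansion (compare~\cite{VZ,GZ}), arranged so that Theorem~\ref{integral} applies to it.

\begin{proposition}\label{laplace}
Let $E$ and $\zeta$ satisfy \textup{(R1)}, and let
$\Pi(t)=\prod_j\big(\nu_j(\zeta q)^{\alpha_j};(\zeta q)^{\delta_j}\big)_\infty^{\epsilon_j}$.
There are rational data $C,d$, a rational number $c$, a complex point $z$ with $\Delta(z)\neq0$, and, for each $\rho\in(\ZZ/m\ZZ)^r$, a rational vector $b(\rho)$ and a constant $K_\rho\neq0$, such that
\begin{equation}\label{lap}
\frac{E(\zeta q)}{\Pi(t)\,t^{-r/2}\,e^{V(w_0)/t+ct}}\sim\sum_\rho K_\rho\,I_{b(\rho)}(z;t).
\end{equation}
\end{proposition}
\begin{proof}
Write each finite product in~\eqref{E} as a quotient of two infinite products, and restrict the sum to $n\equiv\rho\pmod m$. Since $m$ is odd, the power of $\zeta$ coming from the quadratic exponent is constant. Since $m$ is prime to $\delta_j$, the summand divided by $\Pi(t)$ is that constant times
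\begin{equation}\label{summand}
x^nq^{\frac12n^TAn+B\cdot n}\prod_j\prod_{\omega^m=1}\big(\nu_j\omega\,q^{b(j,\omega,\rho)+\delta_j\ell_j(n)};q^{m\delta_j}\big)_\infty^{-\epsilon_j}.
\end{equation}
Only the positive integers $b(j,\omega,\rho)$ depend on $\rho$.

Compare the logarithm of each product with the integral of the piecewise monotone function $\log|1-\nu_j\omega e^{-w}|$, and use $\sum_\omega\Li_2(\omega z)=\Li_2(z^m)/m$. This shows that~\eqref{summand} has modulus
\[ \exp\big(V(tn)/t+O(\log(1/t)+t|n|)\big), \]
uniformly in $n$. By (R1), the terms with $|tn-w_0|>t^{2/5}$ therefore contribute $O(t^\infty)e^{V(w_0)/t}$.

In the remaining terms we may suppose $A$ invertible. Indeed, for integers $n_i$,
\[ q^{n_i(n_i-1)/2}(-q^{n_i};q)_\infty(-q^{1-n_i};q)_\infty=(-1;q)_\infty(-q;q)_\infty=e^{\pi^2/6t+t/12}\big(1+O(t^\infty)\big). \]
Inserting the quotient of the first two expressions for every $i$, as often as necessary, adds a multiple of the identity matrix to $A$ without changing the summand. The new infinite products have negative arguments, so~\eqref{prod1} applies to them.

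Now put $n=w_0/t-A^{-1}B+\xi/h$. By~\eqref{prod1} and~\eqref{flip}, the infinite products depending on $n$, numbered $1,\dots,J$, have expansions
\[ \exp\lambda\big(z_je^{-h(M\xi)_j};b_j(\rho),d_j\big). \]
Here $M$ is a rational $J\times r$ matrix, $z_j\neq1$, and $M,z,d$ do not depend on $\rho$. Expand by~\eqref{taylor}. The terms in $1/h$ cancel because $w_0$ is a critical point. The summand becomes a nonzero constant times
\[ e^{V(w_0)/t+ct}\exp\Big(-\tfrac12\xi^TH\xi+\sum_j\lambda^+\big(z_j,(M\xi)_j;b_j(\rho),d_j\big)\Big), \]
where $H=A-M^T\Gamma M$ is minus the Hessian of $V$ at $w_0$.

As $\xi=O(t^{-1/10})$, the last exponential may be expanded in powers of $h$, with remainders bounded by a polynomial times the Gaussian. By Poisson summation, the sum of a polynomial times the Gaussian over a lattice of mesh $mh$ is $(mh)^{-r}$ times its integral, up to $O(t^\infty)$. We thus obtain the Gaussian mean in $v=M\xi$ with matrix $MH^{-1}M^T$. Put $C=MA^{-1}M^T$. Then $\det(1-C\Gamma)=\det H/\det A\neq0$ and $(1-C\Gamma)MH^{-1}M^T=C$, so this mean is $I_{b(\rho)}(z;t)$.
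\end{proof}

\begin{remark}\label{twist}
Suppose that $r=1$ and that the summand is multiplied by $\zeta^{\beta n}e^{-btn}$, with $\beta\in\ZZ/m\ZZ$ and $b$ real. The same proof applies. The right side of~\eqref{lap} becomes $e^{-bw_0}$ times a power series in $t$ whose coefficients are polynomials in $b$, and whose constant term is $\sum_\rho\zeta^{\beta\rho}K_\rho$.
\end{remark}

\subsection{Series of Kummer Type}
\begin{definition}
A series $\mathcal A=\sum_{k\geq1}a_kt^k\in\CC[[t]]$ is \emph{of Kummer type} if
\[ \partial_t(1-T)(1-2T)\mathcal A\in R[[1-q]] \]
for some finitely generated subring $R$ of $\CC$.
\end{definition}
These series form an additive group. Since $\partial_tT=2T\partial_t$ and $T$ preserves $R[[1-q]]$, it is enough that one of $\partial_t\mathcal A$, $\partial_t(1-T)\mathcal A$, $\partial_t(1-2T)\mathcal A$ lie in $R[[1-q]]$.

\begin{proposition}\label{type}
If $E$ is regular at $\zeta$, then it has an expansion~\eqref{form}, and $\sum_{k\geq1}a_kt^k$ is of Kummer type.
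\end{proposition}
\begin{proof}
By (R2), the right side of~\eqref{lap} is not the zero series. By Theorem~\ref{integral} it equals $I_{b(0)}$ times an element of $R[[1-q]]$, with $R\subset\CC$ finitely generated. After adjoining to $R$ the inverse of the leading coefficient, we can write it as
\[ K\,t^{l}\Big(\frac{1-q}{t}\Big)^{l}\,U\,I_{b(0)},\qquad U\in1+(1-q)R[[1-q]]. \]
Each factor has a logarithm of Kummer type. For $I_{b(0)}$ this is Theorem~\ref{integral}. For $U$ we have $\partial_t\log U\in R[[1-q]]$. Also
\[ \partial_t(1-T)\log\frac{1-q}{t}=\frac{q}{1+q}. \]
The term $ct$ is trivially of Kummer type.

It remains to consider $\Pi(t)$, which is a product of factors $(\omega q^b;q^d)_\infty^{\pm1}$ with $\omega$ a root of unity and $b,d>0$. If $\omega\neq1$, the terms of~\eqref{prod1} with $k\geq1$ form $\log I_b(\omega;t)$ for $J=1$, $C=0$, and Theorem~\ref{integral} applies. If $\omega=1$, then
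\[ (1-2^k)\zeta_{\mathrm R}(1-k)=-\Li_{1-k}(-1) \]
shows that $1-T$ turns the series in~\eqref{prod2} into $-\log I_b(-1;t)$, and Theorem~\ref{integral} applies again.
\end{proof}

Theorem~\ref{Main} now follows from the next result. Its last step is a $p$-adic gap argument of the kind used by Benedetto, Ghioca, Kurlberg and Tucker~\cite{BGKT}.

\begin{proposition}\label{gaps}
Let $\sum a_kt^k$ be of Kummer type, and suppose that $a_{k_0}\neq0$ for some $k_0\geq2$. Then $a_k=0$ for only $O(\log^*X)$ indices $k\leq X$ with $k\equiv k_0\pmod2$.
\end{proposition}
\begin{proof}
Let $g=\partial_t(1-T)(1-2T)\sum a_kt^k\in R[[1-q]]$. The numbers
\[ M_k=(-\partial_t)^{k-1}g\big|_{t=0}=(-1)^{k-1}(1-2^k)(1-2^{k+1})\,k!\,a_k \]
lie in $R$ and vanish exactly when the $a_k$ do. We may assume that $M_{k_0}^{-1}\in R$.

For every large prime $p$, the ring $R$ embeds in the ring of integers of a finite extension of $\QQ_p$. Indeed, by Noether normalization some $R[1/N]$ is finite over a polynomial ring over $\ZZ[1/N]$. For $p\nmid N$, send the variables to algebraically independent elements of $\ZZ_p$ and extend the embedding. As $M_{k_0}$ becomes a unit, \eqref{kummer} shows that for every large $p$,
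\begin{equation}\label{progression}
M_k\neq0\quad\text{whenever $k\geq2$ and $k\equiv k_0\pmod{p-1}$.}
\end{equation}

Fix one large $p$, and a class $k_1$ modulo $p-1$ with $k_1\equiv k_0\pmod 2$. It suffices to treat this class. Choose a large prime $p'\equiv-1\pmod{p-1}$. Then $\gcd(p-1,p'-1)=2$, so by~\eqref{progression} for $p'$ the class contains some $k\geq2$ with $M_k\neq0$.

Write a unit of $\ZZ_p$ as $\omega(X)\langle X\rangle$, where $\omega(X)^{p-1}=1$ and $\langle X\rangle\equiv1\pmod p$. By~\eqref{moments}, for $k\geq2$ in our class,
\[ M_k=\sum_{i\geq0}p^{i(k-1)}\phi_i(k),\qquad
\phi_i(s):=\int_{p^i\ZZ_p^\times}\omega(p^{-i}X)^{k_1-1}\langle p^{-i}X\rangle^{s-1}d\mu(X). \]
Each $\phi_i$ is bounded by $1$ on $\ZZ_p$ and is a power series in $s$ whose coefficients tend to $0$. They are not all identically zero. Let $\phi$ be the first which is not. Then $M_k=0$ implies $|\phi(k)|_p\leq p^{1-k}$.

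By Weierstrass preparation, $\phi$ has finitely many zeros $s_1,\dots,s_l$ in $\ZZ_p$, counted with multiplicity, and by compactness $|\phi(s)|_p\gg\prod_i|s-s_i|_p$ on $\ZZ_p$. So there is a $\delta>0$ such that each large $k$ in the class with $M_k=0$ satisfies $|k-s_i|_p\leq p^{-\delta k}$ for some $i$. If $k<k'$ belong to the same $s_i$, then $|k'-k|_p\leq p^{-\delta k}$, whence $k'\geq p^{\delta k}$. Thus $O(\log^*X)$ indices up to $X$ belong to each $s_i$.
\end{proof}

\begin{remark}
The two parities must be treated separately. By~\eqref{prod1}, the series
$\sum_nq^{n(3n-1)/2}/(q^3;q^3)_n=(-q;q^3)_\infty$ has $a_2\neq0$, but $a_k=0$ for all odd $k\geq3$.
\end{remark}

\section{Ramanujan's Example}\label{Example}
\subsection{Reduction to the Rogers--Ramanujan Recurrence}
We begin with a known transformation. Expanding $(q^{n+1};q)_\infty$ by Euler's identity, and then using $(z;q)_\infty(-z;q)_\infty=(z^2;q^2)_\infty$ to sum over fixed $n+l$, we find
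\begin{equation}\label{transform}
(q;q)_\infty F(q)=\sum_{n,l\geq0}\frac{(-1)^lq^{(n+l)(n+l+1)/2}}{(q;q)_n(q;q)_l}=\sum_{n\geq0}\frac{q^{2n^2+n}}{(q^2;q^2)_n}.
\end{equation}
This is~\eqref{RRb} in base $q^2$, with $b=\frac12$. We shall reach $b=\frac12$ as a $p$-adic limit of integers.

Let $\zeta$ have order $m$ prime to $10$, let $Q=\zeta e^{-s}$, and put
\[ u=\frac{\sqrt5-1}2,\qquad \bar u=\frac{-\sqrt5-1}2. \]
Since $\sqrt5\notin\QQ(\zeta)$, the field $\mathbb K=\QQ(\zeta,\sqrt5)$ has an automorphism $\tau$ which fixes $\zeta$ and exchanges $u$ and $\bar u$.

\begin{definition}
For $\beta\in\ZZ/m\ZZ$ and real $b$, let
\[ f_{\beta,b}:=\sum_{n\geq0}\frac{\zeta^{\beta n}e^{-bsn}Q^{n^2}}{(Q;Q)_n}. \]
For integers $b$, write $f_b:=f_{b,b}=\sum_nQ^{n^2+bn}/(Q;Q)_n$.
\end{definition}
Comparison of terms gives the familiar recurrence
\begin{equation}\label{rec}
f_b=f_{b+1}+Q^{b+1}f_{b+2}.
\end{equation}
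We also use the classical facts that $Q^{-1/60}f_0$ and $Q^{11/60}f_1$ are modular functions and that $q^{1/24}(q;q)_\infty$ is a modular form~\cite{Z}. At any root of unity, each of these three is, up to a factor $1+O(s^\infty)$, a constant times a power of $s$ times an exponential in $1/s$.

\begin{lemma}\label{expand}
There is an expansion
\[ f_{\beta,b}/f_0\sim K_\beta\,u^{b/m}\,W^\zeta_{\beta,b}(s),\qquad K_\beta\neq0,\quad W^\zeta_{\beta,b}\in1+s\,\mathbb K[b][[s]]. \]
For integers $b$, let $g^\zeta_b$ be the expansion of $f_b/f_0$ and $e_b$ its constant term. Then $g_b^\zeta\in\mathbb K[[s]]$ and $g_1^\zeta=e_1e^{s/5}$. The sequences $(e_b)$ and $(\tau e_b)$ form a basis of the solutions of~\eqref{rec} at $Q=\zeta$, and $e_{b+m}=ue_b$.
\end{lemma}
\begin{proof}
Here $V(w)=-w^2-m^{-2}\Li_2(e^{-mw})$, so that $e^{-mw_0}=u$. By Remark~\ref{twist}, $f_{\beta,b}$ is asymptotic to a factor independent of $\beta$ and $b$, times $u^{b/m}$, times a series in $\CC[b][[s]]$ with constant term $\widehat K_\beta=\sum_\rho\zeta^{\beta\rho}K_\rho$. By Fourier inversion the $\widehat K_\beta$ are not all zero.

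The sequence $u^{b/m}\widehat K_b$ is thus a nonzero solution of~\eqref{rec} at $Q=\zeta$, on which the shift $b\mapsto b+m$ acts by $u$. If one of its terms vanished, it would be proportional to a solution with values in $\QQ(\zeta)$, forcing $u\in\QQ(\zeta)$. So no $\widehat K_\beta$ vanishes, and we may divide by $f_0$.

The solution space is two-dimensional, and both it and the shift are defined over $\QQ(\zeta)$. Hence the shift has the distinct eigenvalues $u,\bar u$. Its eigenvector $(e_b)$, normalized by $e_0=1$, has entries in $\mathbb K$, and $(\tau e_b)$ is the other eigenvector. Modularity gives $g_1^\zeta=e_1e^{s/5}$, and then~\eqref{rec} gives $g_b^\zeta\in\mathbb K[[s]]$. Finally, the coefficients of $W^\zeta_{\beta,b}$ are polynomials in $b$ with values in $\mathbb K$ at all integers $b\equiv\beta\pmod m$, so they lie in $\mathbb K[b]$.
\end{proof}

Let $W^\zeta$ denote $W^\zeta_{\beta,1/2}$ with $\beta=(m+1)/2$. If $q=\zeta_1e^{-t}$, where $\zeta_1$ has order $m$, take $\zeta=\zeta_1^2$ and $s=2t$. Then $\zeta^\beta=\zeta_1$, and~\eqref{transform} becomes
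\begin{equation}\label{FW}
F(q)=\frac{f_{\beta,1/2}}{(q;q)_\infty}\sim\mathrm{const}\cdot\frac{f_0}{(q;q)_\infty}\,W^\zeta(2t).
\end{equation}
So $F$ has an expansion~\eqref{form} at $\zeta_1$, which is closed if and only if $\log W^\zeta$ is a polynomial.

\subsection{The Singularity $q=1$}
\begin{proof}[Proof of Theorem~\ref{Ram}\textup{(i)}]
Take $m=1$, and write $W_b=W^1_{0,b}=\exp\sum_{k\geq1}c_k(b)s^k$. Then $W_0=1$, $W_1=e^{s/5}$, and~\eqref{rec} becomes
\begin{equation}\label{Wrec}
W_b=uW_{b+1}+u^2Q^{b+1}W_{b+2},\qquad Q=e^{-s}.
\end{equation}
By~\eqref{FW},~\eqref{RB} and~\eqref{prod2},
\begin{equation}\label{ac}
a_1=2c_1(\tfrac12)-\tfrac1{30}-\tfrac1{24},\qquad a_k=2^kc_k(\tfrac12)\quad(k\geq2).
\end{equation}

The polynomial $c_k$ has degree at most $k+1$. To see this, put $r_k(b)=c_k(b+1)-c_k(b)$. By~\eqref{Wrec},
\[ -\sum_kr_k(b)s^k=\log\Big(u+u^2\exp\Big(-(b+1)s+\sum_kr_k(b+1)s^k\Big)\Big). \]
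Recall that $u+u^2=1$. If $\deg r_i\leq i$ for $i<k$, the coefficient of $s^k$ shows that $r_k(b)+u^2r_k(b+1)$ has degree at most $k$. Hence so does $r_k$.

Table~\ref{tab} is obtained directly from~\eqref{Wrec}.
\begin{table}[ht]
\caption{The series $W_b$ for small integers $b$}\label{tab}
\begin{tabular}{|r|c|c|c|c|}
\hline
$b$&$W_b$&$5c_1(b)$&$50c_2(b)$&$750c_3(b)$\\ \hline
$-2$&$u^2(1+ue^{s/5}+e^s)$&$(11-3\sqrt5)/2$&$5\sqrt5-6$&$45-18\sqrt5$\\
$-1$&$u+u^2e^{s/5}$&$(3-\sqrt5)/2$&$\sqrt5-2$&$9-4\sqrt5$\\
$0$&$1$&$0$&$0$&$0$\\
$1$&$e^{s/5}$&$1$&$0$&$0$\\
$2$&$u^{-2}e^s(1-ue^{s/5})$&$(9-\sqrt5)/2$&$-\sqrt5-2$&$-9-4\sqrt5$\\ \hline
\end{tabular}
\end{table}
For $k\leq3$, Lagrange interpolation gives
\[ 128\,c_k(\tfrac12)=3c_k(-2)-20c_k(-1)+90c_k(0)+60c_k(1)-5c_k(2), \]
so that
\[ c_1(\tfrac12)=\frac{3+\sqrt5}{80},\qquad c_2(\tfrac12)=\frac1{200},\qquad c_3(\tfrac12)=\frac{23\sqrt5}{48000}. \]
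By~\eqref{ac} we recover Ramanujan's value $a_1=1/(8\sqrt5)$, along with $a_2=1/50$ and $a_3=23\sqrt5/6000$.

Now let $\mathcal O=\ZZ_3[\sqrt5]$. The series $W_0=1$ and $W_1=Q^{-1/5}$ lie in $\mathcal O[[1-Q]]$, in which $u$ and $Q$ are units. By~\eqref{Wrec}, $W_b\in\mathcal O[[1-Q]]$ for all integers $b\geq0$. Each coefficient is a polynomial in $b$, and $\frac12$ is a $3$-adic limit of such integers. Hence $W_{1/2}\in1+(1-Q)\mathcal O[[1-Q]]$, and therefore
\[ \partial_s\log W_{1/2}\in\mathcal O[[1-Q]]. \]
Congruence~\eqref{kummer} with $p=3$, together with~\eqref{ac}, yields
\[ (k+2)!\,a_{k+2}\equiv k!\,a_k\pmod3\qquad(k\geq2). \]
Since $2!\,a_2=1/25\equiv1$ and $3!\,a_3=23\sqrt5/1000\equiv-\sqrt5$, the proof is complete.
\end{proof}

\begin{corollary}
For rational $b$, the expansion of~\eqref{RRb} at $q=1$ is closed if and only if $b=0$ or $b=1$.
\end{corollary}
\begin{proof}
The cases $b=0,1$ are modular. Table~\ref{tab} gives
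\[ 300\,c_2(b)=b(b-1)\big(\sqrt5(1-2b)-6\big), \]
which has no other rational zero. Now apply Theorem~\ref{Main}.
\end{proof}

\subsection{The Other Singularities}
\begin{proof}[Proof of Theorem~\ref{Ram}\textup{(ii)}]
Let $p$ be a prime factor of $m$, so that $p\neq2,5$. Write $\zeta=\zeta'\eta$ and $m=m'P$, where $\zeta'$ has order $m'$ prime to $p$ and the order $P$ of $\eta$ is a power of $p$. We shall show that if $\log W^\zeta$ is a polynomial, then so is $\log W^{\zeta'}$. Removing the prime factors of $m$ one at a time then contradicts part~(i).

Fix a completion of $\mathbb K$ above $p$. Let $\mathcal B$ be the ring of power series in $Q-\zeta'$ with bounded coefficients in this field. Its elements are analytic functions on the disc $|Q-\zeta'|_p<1$, which contains $\zeta$.

By means of $Q=\zeta'e^{-s}$, regard $g_b^{\zeta'}$ as a series $\G_b$ in $Q-\zeta'$. Then $\G_0=1$, and $\G_1$ is a constant times $(Q/\zeta')^{-1/5}$. By~\eqref{rec}, the $\G_b$ with $b\geq0$ lie in $\mathcal B$, and their coefficients have a common bound. For fixed $b$, Lemma~\ref{expand} shows that the coefficients of
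\begin{equation}\label{family}
u^{-j}\,\G_{b+m'j}
\end{equation}
are polynomials in $j$. So~\eqref{family} extends to a uniformly bounded family in $\mathcal B$, indexed by $j\in\ZZ_p$. A bounded sequence which converges coefficientwise converges uniformly on smaller discs. Hence all Taylor coefficients of~\eqref{family} at $\zeta$ are continuous in $j$.

We first identify the expansion of $\G_b$ at $\zeta$. Let $e_b$ be the sequence of Lemma~\ref{expand} for $\zeta$. The values $\G_b(\zeta)$ satisfy~\eqref{rec} at $Q=\zeta$, so $\G_b(\zeta)=\alpha e_b+\alpha'\tau e_b$, with $\alpha+\alpha'=1$. Consequently
\[ u^{-Pj}\G_{mj}(\zeta)=\alpha\,(u/u^P)^j+\alpha'(\bar u/u^P)^j, \]
and by continuity this tends to $1$ along $j=p^i$, $i\to\infty$. In the residue field $u\neq\bar u$, and $u^P$ equals one of the two. So one of the two bases is congruent to $1$, and its $p^i$th powers tend to $1$. The $p^i$th powers of the other stay at distance $1$ from $1$, so its coefficient must vanish.

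Thus $\G_b(\zeta)=\tau_0e_b$ for all $b$, where $\tau_0$ is the identity or $\tau$. With $Q=\zeta e^{-s}$, the expansion of $\G_1$ is $\G_1(\zeta)e^{s/5}=\tau_0g_1^\zeta$. By~\eqref{rec}, the expansion of $\G_b$ at $\zeta$ is $\tau_0g_b^\zeta$ for every $b\geq0$.

Now choose positive integers $b_i$ with $2b_i\equiv1\pmod{mp^i}$, and write $b_i=\frac12(m'+1)+m'j_i$. Then $b_i\to\frac12$ and $j_i\to-\frac12$ in $\ZZ_p$, so
\[ \G:=\lim_{i\to\infty}u^{-j_i}\G_{b_i} \]
exists in $\mathcal B$. Its expansion at $\zeta'$ is a nonzero constant times $W^{\zeta'}$. Its expansion at $\zeta$ is $\G(\zeta)\,\tau_0W^\zeta$, because the coefficients of $W^\zeta_{\beta,b}$ are polynomials in $b$. Moreover $\G(\zeta)\neq0$, since $|u^{-j_i}\tau_0e_{b_i}|_p$ is nonzero and independent of $i$.

If $\log W^\zeta$ is a polynomial, then for some $k\geq1$ the function $(Q\,d/dQ)^k\log\G$ vanishes to infinite order at $\zeta$. This function is an element of $\mathcal B$ divided by $\G^k$. By Weierstrass preparation, a nonzero element of $\mathcal B$ has only zeros of finite order, so the function vanishes identically. Expanding it at $\zeta'$ shows that $\log W^{\zeta'}$ is a polynomial.
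\end{proof}

\section{Conclusion}\label{Conclusion}
Ramanujan's function is unclosed at $q=1$ and at a dense set of its singularities. For a regular Eulerian series, the only closed expansions are those which, like~\eqref{RA} and~\eqref{RB}, stop at the linear term. Two matters are left open.

The first concerns the roots of unity not covered by Theorem~\ref{Ram}. If the order is divisible by $5$, the descent fails because $u$ and $\bar u$ are congruent modulo $\sqrt5$. If the order is even, the series~\eqref{transform} is not covered by Lemma~\ref{expand}, and complex saddle points must be considered. Theorem~\ref{integral} and Proposition~\ref{gaps} apply to $\log I_b(z;t)$ at any complex $z$ with $\Delta(z)\neq0$, but the corresponding asymptotic analysis has not been carried out here.

The second is whether the $O(\log^*X)$ exceptional indices in Theorem~\ref{Main} are always finite in number. For Ramanujan's function at $q=1$ there are none. In general, the proof shows that infinitely many could occur only if a zero of one of the functions $\phi_i$ were an extremely well approximable $p$-adic Liouville number.

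\end{document}
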